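\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\SU{{\mathrm{SU}}}
\newcommand\SO{{\mathrm{SO}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\U{{\mathrm U}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\cE{\mathcal{E}}
\newcommand\Rem{\mathsf{R}}
\newcommand\sD{\mathsf{D}}
\newcommand\sX{\mathsf{X}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Exact summation and optimal remainders for the central heat trace on compact classical groups}
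\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemoine and Ma\"ida showed that the central heat trace of a compact classical group $G_N\subset\mathrm{GL}_N(\C)$ has an asymptotic expansion in $1/N$, to any fixed order and at any fixed time. We prove that this divergent series determines the trace exactly. For $\U(N)$, $\SU(N)$ and the odd orthogonal groups, the trace is the median Borel sum of the series, for every $N$ and every $t>0$. For the two other families this identity fails, and we give the exact correction. We also prove that the expansion of the logarithm of the trace, stopped before order $p$, has remainder at most $C(1+1/t)\,p!\,(8/tN)^p$ for all $N$, $t$ and $p$, with an absolute constant $C$, and that this bound is sharp. We obtain the growth of the coefficients, the error of the optimal truncation, a double scaling limit at $t\asymp N^{-2/3}$, and a finite-$N$ form of the Yang--Mills/Hurwitz duality on the torus.
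\end{abstract}

\tableofcontents

\section{Introduction}

Let $G_N\subset\mathrm{GL}_N(\C)$ be one of the groups $\U(N)$, $\SU(N)$, $\SO(N)$ with $N$ odd, $\Sp(N/2)$, or $\SO(N)$ with $N$ even. As in \cite{LM}, these families are called types $A'$, $A$, $B$, $C$ and $D$. An integer $N\geq1$ is \emph{admissible} if it has the parity required by the type. The \emph{central heat trace} is the trace of $e^{\frac t2\Delta_{G_N}}$ on square integrable class functions,
\[
Z_N(t)=\sum_{\lambda\in\widehat G_N}q^{c_2(\lambda)},\qquad q=e^{-t/2},
\]
where the Casimir numbers $c_2(\lambda)$ are normalized as in \eqref{eq:casimir} below. It is also the Yang--Mills partition function of a torus of area $t$.

Lemoine and Ma\"ida \cite[Theorem 1.1]{LM}, extending their work \cite{LM0} on $\U(N)$, proved that there are explicit coefficients $a_k(t)$, depending on the type, such that for fixed $t>0$ and fixed $p$,
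\begin{equation}\label{eq:LM}
Z_N(t)=\sum_{k<p}\frac{a_k(t)}{N^k}+O_{t,p}(N^{-p}),\qquad N\to\infty.
\end{equation}
This made the genus-one expansion of Gross and Taylor \cite{GT} rigorous. Lemoine \cite{Lem} has since extended the case of $\U(N)$ to a Jack deformation, with a remainder locally uniform in $t$, and shown that the series diverges. These results do not say whether the series determines $Z_N(t)$, how the remainder depends on $p$, or what happens when $t\to0$ with $N$. This paper answers the three questions.

The constants in the statements are collected in Table~\ref{tab}, where
\[
\phi=\prod_{m\geq1}(1-q^m),\qquad \theta=\sum_{m\in\Z}q^{m^2},\qquad \widetilde\theta=\sum_{m\in\Z}q^{m^2-m+1/2}.
\]
We write $\mathsf c(v)=\sum_{k\geq0}\mathsf c_kv^k$, so that $\mathsf c_1=-\frac12$ in type $C$, $\mathsf c_1=\frac32$ in type $D$, and $\mathsf c_1=0$ otherwise.

\begin{table}[h!]
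\centering
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline type & $\nu$ & $a_0$ & $\kappa_+$ & $\kappa_-$ & $\mathsf c(v)$\\ \hline
$A'$ & 2 & $\theta/\phi^2$ & $2\widetilde\theta/\phi^2$ & $2\widetilde\theta/\phi^2$ & $1$\\
$A$ & 2 & $1/\phi^2$ & $2q^{1/4}/\phi^2$ & $2q^{1/4}/\phi^2$ & $1$\\
$B$ & 1 & $1/\phi$ & $1/\phi$ & $q/\phi$ & $1$\\
$C$ & 1 & $1/\phi$ & $q/\phi$ & $1/\phi$ & $(1+v)^{-1/2}$\\
$D$ & 1 & $1/\phi$ & $1/\phi$ & $q/\phi$ & $(1+2v)(1+v)^{-1/2}$\\ \hline
\end{tabular}
\caption{Constants attached to each type.}\label{tab}
\end{table}

\subsection{Exact summation of the expansion}

The Borel transform of a formal series $\varphi=\sum_{k\geq0}a_kN^{-k}$ is $\widehat\varphi(\xi)=\sum_{k\geq1}a_k\xi^{k-1}/(k-1)!$. For the series in \eqref{eq:LM} it is singular at $\xi=t/8$, so the ordinary Borel sum does not exist. The standard real-valued substitute is \'Ecalle's median average \cite{EM}, which we use in the following form.

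\begin{definition}\label{def:median}
Let $\omega>0$. For $\varepsilon\in\{+,-\}^k$, let $\mathcal C_\varepsilon$ be the path that follows the real axis from $0$ to $(k+\frac12)\omega$ and avoids each point $l\omega$, $1\leq l\leq k$, by a small half-circle, above if $\varepsilon_l=+$ and below if $\varepsilon_l=-$. If $\varepsilon$ has $k_\pm$ entries equal to $\pm$, set
\[
\mathsf w(\varepsilon)=\int_0^1u^{k_+}(1-u)^{k_-}\frac{du}{\pi\sqrt{u(1-u)}}=\frac{(2k_+)!\,(2k_-)!}{4^k\,k_+!\,k_-!\,k!}.
\]
The series $\varphi$ is \emph{median summable} at $N>0$, with step $\omega$, if $\widehat\varphi$ converges near $0$, continues analytically along every $\mathcal C_\varepsilon$, and the following limit, its \emph{median sum}, exists:
\[
a_0+\lim_{k\to\infty}\sum_{\varepsilon\in\{+,-\}^k}\mathsf w(\varepsilon)\int_{\mathcal C_\varepsilon}e^{-N\xi}\,\widehat\varphi(\xi)\,d\xi .
\]
\end{definition}

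The median sum is computed from the coefficients $a_k$ alone. Our first result turns \eqref{eq:LM} into an identity.

\begin{theorem}\label{thm:exact}
For every type and every $t>0$, the series $\sum_ka_k(t)N^{-k}$ is median summable, with step $t/8$, at every real $N>0$. Let $S(N,t)$ be its median sum.
\begin{enumerate}
\item In types $A'$, $A$ and $B$, for every admissible $N$ and every $t>0$,
\[
Z_N(t)=S(N,t).
\]
\item In types $C$ and $D$, put $\rho_1=\frac N2$ and $\rho_1=\frac N2-1$ respectively. For every admissible $N$ and every $t>0$,
\begin{equation}\label{eq:CD}
Z_N(t)=\sum_{k\geq0}\mathsf c_k\exp\Big(-\frac t{2N}\sum_{j=1}^k(\rho_1+j)^2\Big)\,S\Big(N+2k,\frac{N+2k}{N}\,t\Big),
\end{equation}
and the series converges absolutely. Moreover $Z_N(t)-S(N,t)\sim\mathsf c_1\kappa_+e^{-tN/8}$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

The closest earlier work is in physics and concerns $\U(N)$. Okuyama and Sakai \cite{OS} computed sixty terms of the expansion and inferred numerically that it is not Borel summable, together with its first exponentially small correction. Chen, Gu and Wang \cite{CGW} derived the higher corrections to the chiral series from the holomorphic anomaly equations and tested them numerically. They conjectured that a real resummation of median type is the one to use in the gauge/string duality at large finite $N$. Theorem~\ref{thm:exact} and Corollary~\ref{cor:Hurwitz} prove a precise form of this prediction for the theory without $\theta$-angle, and $N$ need not be large.

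\subsection{Optimal remainders}

For small $t$ the trace is exponentially large in $1/t$, so uniform estimates are best stated for its logarithm. Define $f_k(t)$ by the identity of formal series $\sum_kf_k(t)N^{-k}=\log\sum_ka_k(t)N^{-k}$.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for every type, every admissible $N$, every $t>0$ and every $p\geq1$,
\[
\Big|\log Z_N(t)-\sum_{k<p}\frac{f_k(t)}{N^k}\Big|\leq C\Big(1+\frac1t\Big)\,p!\,\Big(\frac8{tN}\Big)^p.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Fix the type and $t>0$, and let $p\to\infty$.
\begin{enumerate}
\item The coefficients satisfy
\[
a_p(t)=\frac{2}{t\sqrt\pi}\,\Gamma\big(p+\tfrac12\big)\Big(\frac8t\Big)^p\Big(\kappa_++(-1)^p\kappa_-+O_t(p^{-1/2})\Big).
\]
\item If $tN/8=p+O(1)$, then
\[
Z_N(t)-\sum_{k<p}\frac{a_k(t)}{N^k}=e^{-tN/8}\bigg[\frac{2\sqrt2}{t}\Big(\kappa_+\Big(\frac{tN}8-p+\frac16\Big)+\frac{(-1)^p}2\kappa_-\Big)+\mathsf c_1\kappa_++o(1)\bigg].
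\]
\item If $tN/8=p+\sqrt p+O(1)$, then, with $c_*=\frac2{\sqrt\pi}\int_0^\infty e^{-v^2/2}\sin v\,dv>0$,
\[
\log Z_N(t)-\sum_{k<p}\frac{f_k(t)}{N^k}\sim\frac{c_*\kappa_+}{a_0\,t}\,p!\,\Big(\frac8{tN}\Big)^p .
\]
\end{enumerate}
\end{theorem}

By the third statement, the dependence on $p$ in Theorem~\ref{thm:uniform} is optimal for every $t$. Since $\kappa_+/a_0\geq q$ in all types, the factor $1+1/t$ is also optimal for $t\leq1$, up to the value of $C$. By the first statement, the Borel transform blows up like $(t/8-\xi)^{-3/2}$ as $\xi\uparrow t/8$, which proves the failure of Borel summability observed in \cite{OS}. Finally, Theorem~\ref{thm:uniform} gives access to the double scaling in $N$ and $t$ suggested in \cite[\S1.3]{LM}: the approximation $Z_N(t)\sim a_0(t)$ holds for $t\gg N^{-2/3}$ and fails at that scale (Corollary~\ref{cor:double}).

The proofs start from free fermions instead of random partitions. Section~\ref{sec:fermions} writes $Z_N$ as an integral of $e^{\Lambda_N}$, where $\Lambda_N$ is a sum over single particles and single holes, and computes all remainders of $\Lambda_N$ exactly. Sections~\ref{sec:uniform} and~\ref{sec:median} carry this information through the exponential. Section~\ref{sec:appl} contains the applications.

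\medskip
{\bf Notation.} Throughout, $\N=\{0,1,\ldots\}$ and
\[
\omega=t/8,\qquad x=\omega N,\qquad g_p=\Gamma(p+\tfrac12)/\sqrt\pi .
\]
If a function $F$ of $N$ comes with a formal series $\widetilde F=\sum_kF_kN^{-k}$, we write $\Rem_pF=F-\sum_{k<p}F_kN^{-k}$. Outside Section~\ref{sec:median}, constants are absolute unless a subscript shows otherwise.

\section{Highest weights, particles and holes}\label{sec:fermions}

We first give one integral formula for the trace that covers the five types. For $\U(N)$ it is the free fermion representation of \cite{MP,Dou}, in the particle--hole form used in \cite[\S2]{OS}. We then evaluate the exponent in this formula.

\subsection{An integral formula for the trace}

Highest weights are the integer sequences $\lambda_1\geq\dots\geq\lambda_N$ in type $A'$, the same sequences modulo constants in type $A$, the sequences $\lambda_1\geq\dots\geq\lambda_r\geq0$ in types $B$ and $C$, and the sequences $\lambda_1\geq\dots\geq\lambda_{r-1}\geq|\lambda_r|$ in type $D$, where $r=\lfloor N/2\rfloor$. Let $\rho_i$ be $\frac{N+1}2-i$ in types $A',A$, $\frac N2-i$ in types $B,D$, and $\frac N2+1-i$ in type $C$. With $\ell_i=\lambda_i+\rho_i$, the Casimir numbers are \cite[Table 1]{LM}
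\begin{equation}\label{eq:casimir}
c_2(\lambda)=\frac1N\sum_i(\ell_i^2-\rho_i^2),
\end{equation}
except that in type $A$ one subtracts $\bar\lambda^2$, where $\bar\lambda=\frac1N\sum_i\lambda_i$.

For $b\in[0,1]$ put $a=b-\frac12$. Jacobi's triple product identity reads
\begin{equation}\label{eq:jacobi}
\Theta_b(z):=\prod_{y\in b+\N}(1+zq^y)\prod_{y\in1-b+\N}(1+z^{-1}q^y)=\frac1\phi\sum_{m\in\Z}z^mq^{m^2/2+am}.
\end{equation}
Let $\Theta(b,z)=\Theta_b(z)\Theta_{1-b}(z)$ in types $A',A$, and $\Theta(b,z)=\Theta_b(z)$ otherwise. Let $\varpi$ be the measure on $[0,1]$ equal to $\delta_{1/2}$ in type $A'$, to $\sqrt{t/2\pi}\,q^{a^2}db$ in type $A$, to $\delta_0$ in types $B,D$, and to $\delta_1$ in type $C$. Its mass is at most $1$. Define a complex measure $\mu$ by
\[
\int F\,d\mu=\int\varpi(db)\oint_{|z|=1}F(b,z)\,\Theta(b,z)\frac{dz}{2\pi iz}.
\]
By \eqref{eq:jacobi}, $[z^j]\Theta_b\Theta_{1-b}=\phi^{-2}q^{j^2/4-a^2}\sum_mq^{(m+a-j/2)^2}$. This and \eqref{eq:jacobi} show that the entries of Table~\ref{tab} are
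\begin{equation}\label{eq:moments}
a_0=\int d\mu,\qquad\kappa_\pm=\nu\int z^{\mp1}d\mu .
\end{equation}

Let $\mathcal U_b$ be the multiset formed by the positive elements of the two progressions $\frac t2(b+\N)$ and $\frac t2(1-b+\N)$. Let $\iota_-=1$, and let $\iota_+(u)$ be $1$, $\frac12$ or $0$ according as $u<2x$, $u=2x$ or $u>2x$. For a smooth function $G$ on $(0,\infty)$ that decays exponentially with all its derivatives, set
\[
\Sigma_\pm[G]=\frac12\sum_{u\in\mathcal U_b}\Big(\iota_\pm(u)\,G\Big(u\mp\frac{u^2}{4x}\Big)-G(u)\Big),\qquad
\widetilde\Sigma_\pm[G]=\frac12\sum_{k\geq1}\frac{(\mp1)^k}{k!\,(4x)^k}\sum_{u\in\mathcal U_b}u^{2k}G^{(k)}(u).
\]
The second expression is a formal series in $1/N$. With $G_z(u)=\log(1+ze^{-u})$, put
\[
\Lambda_N(b,z)=\nu\big(\Sigma_+[G_{1/z}]+\Sigma_-[G_z]\big),
\]
and let $\widetilde\Lambda$ be the corresponding formal series. It has no constant term.

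\begin{proposition}\label{prop:integral}
For every type, every admissible $N$ and every $t>0$,
\begin{equation}\label{eq:integral}
Z_N(t)=\int e^{\Lambda_N}\,\mathsf c(z^{-1}e^{-x})\,d\mu .
\end{equation}
Moreover $0\leq\log Z_N(t)\leq C(1+1/t)$.
\end{proposition}

\begin{proof}
Let $\mathbb S$ be a subset of a translate of $\Z$, whose elements we call sites, and let $F\subset\mathbb S$ be finite. A subset of $\mathbb S$ of cardinality $|F|$ is obtained from $F$ by adding some sites (particles) and removing equally many (holes). Hence
\begin{equation}\label{eq:ph}
\sum_{E\subset\mathbb S,\ |E|=|F|}q^{\frac1N(\sum_{E}\ell^2-\sum_{F}\ell^2)}=[z^0]\prod_{\ell\in\mathbb S\setminus F}\big(1+zq^{\frac{\ell^2}N-\frac N4}\big)\prod_{\ell\in F}\big(1+z^{-1}q^{\frac N4-\frac{\ell^2}N}\big).
\end{equation}
Put $u=ty/2$. A particle with $|\ell|=\frac N2+y$ gives the factor $1+ze^{-u-u^2/4x}$, and a hole with $|\ell|=\frac N2-y$ gives $1+z^{-1}e^{-u+u^2/4x}$. The site $\ell=0$ corresponds to $u=2x$ and gives $1+z^{-1}e^{-x}$. On the other hand, multiplying $\Theta$ by $e^{\Lambda_N}$ replaces each of its factors $1+z^{\mp1}e^{-u}$ by $(1+z^{\mp1}e^{-u\pm u^2/4x})^{\iota_\pm(u)}$. We compare the two products.

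\emph{Types $A'$ and $A$.} For $0<b<1$ take $\mathbb S=\frac N2+b+\Z$ and $F=\{\rho_i+a\}=\mathbb S\cap(-\frac N2,\frac N2)$. For particles, $y$ runs over $b+\N$ and $1-b+\N$. For holes it runs over the elements $y\leq N/2$ of the same progressions, and the site $0$, if present, is shared between the two. So the product in \eqref{eq:ph} is $\Theta e^{\Lambda_N}$. The choice $a=0$ gives type $A'$. For general $a$, the exponent of $q$ attached to $E=\{\ell_i+a\}$ is $c_2^{\SU(N)}(\lambda)+(\bar\lambda+a)^2-a^2$. Multiply by $q^{a^2}$, sum over the translates of $\lambda$ by constants and integrate over $|a|<\frac12$. This produces $q^{c_2^{\SU(N)}(\lambda)}\sqrt{2\pi/t}$, which gives type $A$.

\emph{Type $B$.} Take $\mathbb S=\frac12+\N$ and $F=\{\rho_i\}$. Then $y$ is an integer, with $y\geq0$ for particles and $1\leq y<N/2$ for holes. The product is $\Theta_0e^{\Lambda_N}$.

\emph{Type $C$.} Take $\mathbb S=1+\N$ and $F=\{\rho_i\}$. Now $y\geq1$ for particles and $0\leq y<N/2$ for holes. The product is $\Theta_1e^{\Lambda_N}$ with the factor $(1+z^{-1}e^{-x})^{1/2}$ removed.

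\emph{Type $D$.} Take $\mathbb S=\N$, $F=\{\rho_i\}$ and $E=\{|\ell_i|\}$. Here $y\geq0$ for particles and $1\leq y\leq N/2$ for holes. A set $E$ comes from two highest weights if $0\notin E$, and from one otherwise. So the hole at $0$ must be given the factor $1+2z^{-1}e^{-x}$, whereas $\Theta_0e^{\Lambda_N}$ contains $(1+z^{-1}e^{-x})^{1/2}$.

This proves \eqref{eq:integral}. On $|z|=1$ each factor in \eqref{eq:ph} has modulus at most $1+q^{y/2}$. Therefore $1\leq Z_N\leq2\prod_{j\geq0}(1+q^{j/2})^4$, which gives the last claim.
\end{proof}

\subsection{A reflection identity}

Let $\gamma_p$ be a Gamma random variable of shape $p+\frac12$ and scale $1$. For $w\in\C\setminus\{0\}$ set
\[
\cE_p(w)=\E\Big[\frac w{w-\gamma_p}\Big],
\]
taken as a principal value if $w>0$. These are the terminants of classical asymptotics \cite{Din}. Since $\E[\gamma_0^pf(\gamma_0)]=g_p\E[f(\gamma_p)]$, they satisfy
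\begin{equation}\label{eq:rec}
g_p\,\cE_p(w)=g_p+g_{p+1}\,w^{-1}\cE_{p+1}(w).
\end{equation}
For $n\geq1$ and $m\in\Z$ put
\[
e_n(u)=e^{-nu},\qquad s_{n,m}=\frac{nt}2-2\pi im,\qquad\omega_{n,m}=\frac{s_{n,m}^2}{2nt}.
\]
Note that $\omega_{n,0}=n\omega$ and $\Im\omega_{n,m}=-\pi m$.

\begin{lemma}\label{lem:reflection}
For all integers $N,n,p\geq1$ and all $b\in[0,1]$,
\begin{equation}\label{eq:onepart}
\Rem_p\Sigma_\pm[e_n]=g_p\sum_{m\in\Z}\frac{\cos(2\pi mb)}{s_{n,m}}\,\frac{\cE_p(\pm N\omega_{n,m})}{(\pm N\omega_{n,m})^p}.
\end{equation}
\end{lemma}

The important feature is that the cutoff $\iota_+$ produces no error term. The mechanism is the one that evaluates Mordell integrals as finite Gauss sums \cite{Mor}.

\begin{proof}
Write $s=nt/2$ and $s_m=s_{n,m}$. Let $\beta_b(\zeta)=e^{-b\zeta}/(1-e^{-\zeta})$ and $\beta=\frac12(\beta_b+\beta_{1-b})$. Let $Y$ be a centred Gaussian variable of variance $2s/N$. Expanding $\beta$ in geometric series gives
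\begin{equation}\label{eq:part}
\Sigma_-[e_n]=\E[\beta(s-iY)]-\beta(s).
\end{equation}
For holes, the symmetry $y\mapsto N-y$ of $y-y^2/N$ gives
\[
2\Sigma_+[e_n]+2\beta(s)=\sum_{j=0}^{N-1}e^{-s(b+j)+s(b+j)^2/N}=\E\Big[\sum_{j=0}^{N-1}e^{-(b+j)X}\Big],\qquad X=s-Y.
\]
(If $b\in\{0,1\}$, the term equal to $1$ in the finite sum is matched by the term $y=0$ of $2\beta(s)$.) The last sum equals $\beta_b(X)+e^{-NX}\beta_{1-b}(-X)$. The density of $X$ at $v$, multiplied by $e^{-Nv}$, is the density of $X$ at $-v$. Taking principal values at $X=0$, we obtain
\begin{equation}\label{eq:hole}
\Sigma_+[e_n]=\mathrm{p.v.}\,\E[\beta(s-Y)]-\beta(s).
\end{equation}

The function $\beta$ has simple poles at $2\pi im$, with residues $\cos(2\pi mb)$, and it is bounded away from them. By the residue theorem,
\[
\beta(s-\zeta)-\sum_{k<2p}\beta^{(k)}(s)\frac{(-\zeta)^k}{k!}=\sum_{m\in\Z}\cos(2\pi mb)\frac{(\zeta/s_m)^{2p}}{s_m-\zeta}.
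\]
Insert this in \eqref{eq:part} and \eqref{eq:hole}. The Taylor polynomial gives the terms of $\widetilde\Sigma_\pm[e_n]$ of order less than $p$. The series can be integrated termwise, because $|s_m-iY|\geq s$ for all $m$ and $|s_m-Y|\geq2\pi$ for $m\neq0$. By the symmetry of $Y$ we may replace $(s_m-\zeta)^{-1}$ by $s_m^{-1}(1-\zeta^2/s_m^2)^{-1}$. Finally $Y^2/s_m^2$ has the law of $\gamma_0/(N\omega_{n,m})$, and \eqref{eq:onepart} follows.
\end{proof}

\section{Uniform expansion of the heat trace}\label{sec:uniform}

This section proves Theorems~\ref{thm:uniform} and~\ref{thm:sharp}. We regard $\log Z_N$ as a holomorphic function of $\Lambda_N$, in a norm chosen to make all bounds independent of $t$.

Write $z=e^{i\vartheta}$ and let $\vartheta$ range over $\mathcal D=[-\pi,\pi]\cup\{\vartheta\in\C:|\vartheta|<1\}$. On this set $\Re(1+z^{\pm1}e^{-u})>0$ for $u>0$, so $\Lambda_N$ is well defined. Let $\mathcal B$ be the Banach space of bounded measurable functions $F(b,\vartheta)$ on $[0,1]\times\mathcal D$ that are holomorphic in $|\vartheta|<1$, with the norm
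\[
\|F\|=\frac t{1+t}\sup|F|+\sup_{b,b',\vartheta}|F(b,\vartheta)-F(b',\vartheta)|.
\]

\subsection{Estimate of the exponent}

\begin{lemma}\label{lem:exponent}
For all $N,p\geq1$ and $t>0$, we have $\|\Rem_p\Lambda_N\|\leq C\,p!\,x^{-p}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:terminant} gives $g_p|\cE_p|\leq Cp!$. With $s=nt/2$ we have $|N\omega_{n,m}|=nx\,|s_{n,m}/s|^2$. The term $m=0$ of \eqref{eq:onepart} does not depend on $b$ and is at most $Cp!\,(nx)^{-p}/s$. The other terms add up to at most
\begin{equation}\label{eq:mneq0}
Cp!\,(nx)^{-p}\sum_{m\neq0}\frac{s^{2p}}{|s_{n,m}|^{2p+1}}\leq Cp!\,(nx)^{-p}\Big(1+\frac{4\pi^2}{s^2}\Big)^{1-p},
\end{equation}
because $\int_\R s^2(s^2+4\pi^2m^2)^{-3/2}dm=1/\pi$. Hence
\begin{equation}\label{eq:en}
\|\Rem_p\Sigma_\pm[e_n]\|\leq Cp!\,(nx)^{-p}.
\end{equation}
For real $\vartheta$, expand $G_z=\sum_{n\geq1}\frac{(-1)^{n-1}}nz^ne_n$, do the same for $G_{1/z}$, and sum \eqref{eq:en} over $n$.

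For $|\vartheta|<1$ we use \eqref{eq:en} for $n\leq7$. It remains to treat $G=G_z-\sum_{n\leq7}\frac{(-1)^{n-1}}nz^ne_n$, and its analogue with $1/z$. The zeros of $1+ze^{-u}$ lie within distance $1$ of $i\pi(2\Z+1)$. So $G$ is holomorphic in the sector $|\arg u|\leq\pi/4$, where $|G(u)|\leq Ce^{-8\Re u}$. Cauchy's estimate on the circle of centre $v>0$ and radius $v/2$ gives
\begin{equation}\label{eq:cauchy}
|G^{(k)}(v)|\leq Ck!\,(2/v)^ke^{-4v}.
\end{equation}
We have $\Rem_p\Sigma_\pm[G]=\frac12\sum_{u\in\mathcal U_b}r(u)$, where
\[
r(u)=\iota_\pm(u)\,G\Big(u\mp\frac{u^2}{4x}\Big)-\sum_{k<p}\frac{G^{(k)}(u)}{k!}\Big(\mp\frac{u^2}{4x}\Big)^k .
\]
We claim that, for $u\neq2x$,
\begin{equation}\label{eq:r}
|r(u)|+\frac up|r'(u)|\leq C(u/x)^pe^{-2u}.
\end{equation}
Where $\iota_\pm=1$, Taylor's formula gives
\[
r(u)=\frac{(\mp u^2/4x)^p}{(p-1)!}\int_0^1(1-\sigma)^{p-1}G^{(p)}(v)\,d\sigma,\qquad v=u\mp\frac{\sigma u^2}{4x}.
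\]
Here $v\geq u/2$ and $|\partial_uv|\leq2v/u$, so \eqref{eq:r} follows from \eqref{eq:cauchy}. Where $\iota_+=0$ we have $u>2x$. The $k$-th term of $r$ is then at most $C(u/2x)^pe^{-4u}$, and its derivative is at most $Cp/u$ times this bound. As there are $p\leq2^p$ terms, \eqref{eq:r} holds again.

At $u=2x$, $r$ is the mean of its one-sided limits. So \eqref{eq:r} shows that $\int_0^\infty|r|$ and the total variation of $r$ are at most $Cp!\,x^{-p}$. Comparing Riemann sums with the integral gives
\[
\Rem_p\Sigma_\pm[G]=\frac2t\int_0^\infty r(u)\,du+O(p!\,x^{-p}).
\]
The integral does not depend on $b$, and the lemma follows.
\end{proof}

\subsection{A zero-free ball}

Define an entire function on $\mathcal B$ by $\Psi(F)=a_0^{-1}\int e^Fd\mu$.

\begin{lemma}\label{lem:zerofree}
There is an absolute $\delta>0$ such that $\Psi$ has a holomorphic logarithm on $\{\|F\|<\delta\}$, vanishing at $0$, with $|\log\Psi|\leq C(1+1/t)$.
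\end{lemma}

\begin{proof}
Suppose first that $t\leq\delta_1$ and $\|F\|<\delta_1$, where $\delta_1$ is a small absolute constant. Poisson summation in \eqref{eq:jacobi} gives
\[
\Theta_b(e^{i\vartheta})=\frac{\sqrt{4\pi/t}}\phi\,e^{ta^2/4}\sum_{l\in\Z}e^{-ia(\vartheta+2\pi l)}e^{-(\vartheta+2\pi l)^2/t}.
\]
For $|\vartheta|<1$ the sum equals its term $l=0$ times $1+O(t)$. The factors $e^{\mp ia\vartheta}$ cancel in $\Theta_b\Theta_{1-b}$, and in the other types $\varpi$ is a point mass. Also $e^{F(b,\vartheta)}=e^{F(0,\vartheta)}(1+O(\delta_1))$ and $t|F|\leq2\delta_1$. Hence, for some $k_t>0$ independent of $F$, the function $I(\vartheta)=\int\Theta e^F\varpi(db)$ satisfies
\[
I(\vartheta)=k_t\,e^{-f(\vartheta)/t}\quad(|\vartheta|<1),\qquad|I(\vartheta)|\leq Ck_t\,e^{-(\nu\vartheta^2-2\delta_1)/t}\quad(-\pi\leq\vartheta\leq\pi),
\]
where $f$ is holomorphic and $f(\vartheta)=\nu\vartheta^2+O(\delta_1)$.

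By Cauchy's estimates and Rouch\'e's theorem, $f$ has a critical point $\vartheta_*=O(\delta_1)$. Moreover $f(\vartheta_*)=O(\delta_1)$, and $f''=2\nu+O(\delta_1)$, $f'''=O(\delta_1)$ on $|\vartheta|\leq\frac34$. Replace $[-\frac12,\frac12]$ by $\vartheta_*+[-\frac12,\frac12]$ and two short connecting segments. On these two segments and on the rest of $[-\pi,\pi]$ we have $|I|\leq Ck_te^{-1/(5t)}$. Laplace's method on the translated segment then gives, uniformly in $F$,
\[
\int_{-\pi}^\pi I(\vartheta)\,d\vartheta=k_t\,e^{-f(\vartheta_*)/t}\sqrt{\frac{2\pi t}{f''(\vartheta_*)}}\,\big(1+O(\sqrt t)\big).
\]
Fix $\delta_1$ so small that the last factor is within $\frac12$ of $1$. Comparing with $F=0$, we get $0<|\Psi(F)|\leq e^{C/t}$.

If $t\geq\delta_1$, the total variation of $\mu$ is bounded and $a_0\geq1$. Thus $|\Psi(F)-1|\leq C(e^{(1+1/\delta_1)\|F\|}-1)<1$ when $\|F\|$ is less than an absolute constant.

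In both cases $\log\Psi$ is holomorphic on a ball of absolute radius, with real part at most $C(1+1/t)$. The Borel--Carath\'eodory inequality on complex lines through $0$ gives the bound on the ball of half the radius.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:uniform} and~\ref{thm:sharp}}

For $x\geq3$ put $\Lambda_N^*=\Lambda_N+\log\mathsf c(z^{-1}e^{-x})$, with the same formal series $\widetilde\Lambda$. Since $e^{-x}\leq p!\,x^{-p}$, Lemma~\ref{lem:exponent} also holds for $\Lambda_N^*$. By Proposition~\ref{prop:integral}, $Z_N=a_0\Psi(\Lambda_N^*)$. Lemma~\ref{lem:composition}, applied to $\Psi$, shows that $Z_N$ has the asymptotic series $\int e^{\widetilde\Lambda}d\mu$. By uniqueness of asymptotic expansions,
\begin{equation}\label{eq:formal}
\sum_{k\geq0}a_k(t)N^{-k}=\int e^{\widetilde\Lambda}\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Lemma~\ref{lem:composition} to $\log\Psi$ and $\Lambda_N^*$. By Lemmas~\ref{lem:exponent} and~\ref{lem:zerofree}, it gives the theorem for $x\geq x_0$, where $x_0$ is absolute. Letting $N\to\infty$ we deduce $|f_k|\leq C(1+1/t)\,k!\,\omega^{-k}$ for $k\geq1$. The same holds for $k=0$ by the last claim of Proposition~\ref{prop:integral}. For $x<x_0$, that claim now gives
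\[
|\Rem_p\log Z_N|\leq C\Big(1+\frac1t\Big)\sum_{k<p}k!\,x^{-k}\leq C\Big(1+\frac1t\Big)e^{x_0}\,p!\,x^{-p},
\]
where we used $k!\leq p!/(p-k)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The functions $a_0\Psi$ and $a_0\log\Psi$ both have differential $F\mapsto\int Fd\mu$ at $0$. To evaluate $\int\Rem_p\Lambda_N^*\,d\mu$, we keep the term $(n,m)=(1,0)$ of \eqref{eq:onepart} and the linear term of $\log\mathsf c$. By \eqref{eq:mneq0}, \eqref{eq:en} and $e^{-2x}\leq p!\,(2x)^{-p}$, all other terms contribute $O_t((p-1)!\,x^{-p})$. Lemma~\ref{lem:composition} and \eqref{eq:moments} therefore give, for $x\geq x_0$ and $p\geq1$,
\begin{equation}\label{eq:master}
\Rem_pZ_N=\frac{2g_p}{t\,x^p}\Big(\kappa_+\cE_p(x)+(-1)^p\kappa_-\cE_p(-x)\Big)+\mathsf c_1\kappa_+e^{-x}+O_t\Big(\frac{p!}{x^p}\Big(\frac1p+\frac1x\Big)\Big),
\end{equation}
and the same formula for $a_0\Rem_p\log Z_N$.

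For the first statement, multiply by $N^p$ and let $N\to\infty$ with $p$ fixed. Then $\cE_p(\pm x)\to1$, by \eqref{eq:rec} and Lemma~\ref{lem:terminant}. For the second, Stirling's formula gives $g_px^{-p}\sim\sqrt2\,e^{-x}$, and the error in \eqref{eq:master} is $O_t(p^{-1/2}e^{-x})$. For the third, $g_p\sqrt p\sim p!/\sqrt\pi$ and $e^{-x}\leq p^pe^{-p}x^{-p}=o(p!\,x^{-p})$. In the last two cases the asymptotics of $\cE_p(\pm x)$ are given by Lemma~\ref{lem:terminant}.
\end{proof}

\section{Median summation of the heat trace}\label{sec:median}

We now prove Theorem~\ref{thm:exact}. Lemma~\ref{lem:reflection} will identify $\Lambda_N$ with the median sum of $\widetilde\Lambda$, so the main task is to pass to the exponential. The compatibility of the median average with products is due to \'Ecalle, see \cite{EM}. We also need convergence at every $N>0$ and uniformity in parameters, so we give a direct proof for the series that occur here.

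\subsection{The median sum of an exponential}

Let $\Omega=\{\Re\xi>-\omega/2,\ |\Im\xi|<1\}$. Consider a formal series $L$ without constant term whose Borel transform is
\begin{equation}\label{eq:class}
\widehat L(\xi)=R(\xi)+\sum_{n\geq1}d_n\frac d{d\xi}(n\omega-\xi)^{-1/2},\qquad\sup_\Omega|R|+\sum_n|d_n|\leq M,
\end{equation}
with $R$ holomorphic on $\Omega$. For $\Re w>0$ put
\[
\mathcal L(w)=\int_0^\infty e^{-wv}R(v)\,dv+\sum_{n\geq1}d_n\Big(w\int_0^{n\omega}\frac{e^{-wv}\,dv}{\sqrt{n\omega-v}}-\frac1{\sqrt{n\omega}}\Big).
\]

\begin{proposition}\label{prop:median}
The series $e^L$ is median summable with step $\omega$ at every $N>0$, with sum $e^{\mathcal L(N)}$. If $L$ depends measurably on a parameter, with $M$ fixed, and $\mu$ is a finite complex measure on the parameters, then $\int e^Ld\mu$ is median summable with sum $\int e^{\mathcal L(N)}d\mu$.
\end{proposition}

We say that a function $F$, holomorphic on one side of an interval $I$, has \emph{boundary value} $U\in\mathcal D'(I)$ if, locally, some iterated primitive of $F$ is continuous up to $I$ and restricts there to a primitive of $U$ of the same order. We use two standard facts \cite[\S3.1]{Hor}, the first one in the variable $\log\xi$.
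\begin{itemize}
\item[(a)] If $I\subset(0,\infty)$ and $v\mapsto F(ve^{i\alpha})$ converges in $\mathcal D'(I)$ as $\alpha\to0^\pm$, then the limit is the boundary value of $F$.
\item[(b)] Two functions on opposite sides of $I$ with the same boundary value continue each other analytically.
\end{itemize}

\begin{proof}
Let $\varphi=e^L$, fix $0<\eta<N$, and put $h=\min(\frac12,\frac\omega2)$. In this proof constants may depend on $M,\omega,\eta,N$.

\emph{Step 1: bounds off the real axis.} Products of series correspond to convolutions along segments $[0,\xi]$. So $\widehat\varphi=\sum_{m\geq1}\widehat L^{*m}/m!$ is holomorphic on the star-shaped domain $\Omega\setminus[\omega,\infty)$. On $\Omega\setminus\R$ define
\[
\psi_{-1}(\xi)=\frac1{\sqrt{\pi\xi}}+\int_0^\xi\frac{\widehat\varphi(\zeta)\,d\zeta}{\sqrt{\pi(\xi-\zeta)}},\qquad\psi_0=\widehat\varphi,\qquad\psi_{j+2}=\psi_j'.
\]
Let $\xi=re^{i\alpha}\in\Omega\setminus\R$ and $y=|\Im\xi|$. For $0\leq v\leq r$ we have $|n\omega-ve^{i\alpha}|\geq\max(|n\omega-v|,\omega y/r)$. On $[0,r]$, the function $e^{-\eta v/2}\widehat L(ve^{i\alpha})$ therefore has $L^1$ norm at most $C(r/y)^{1/2}$ and supremum at most $C(r/y)^{3/2}$. By Young's inequality, $|\widehat\varphi|\leq\exp(\eta r/2+C\sqrt{r/y})$ on $[0,\xi]$. Since $C\sqrt{r/y}\leq\eta r/4+C'/y$, both $\psi_0(\xi)$ and $\psi_{-1}(\xi)$ are bounded by $\exp(\eta r+C/y)$. Cauchy's estimate on discs of radius $y/2$ now gives, for $j\geq0$, $\Re\xi\geq0$ and $0<y<h$,
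\begin{equation}\label{eq:psi}
|\psi_j(\xi)|\leq\lceil j/2\rceil!\,(2/y)^{\lceil j/2\rceil}\exp(\eta\Re\xi+C/y).
\end{equation}

\emph{Step 2: boundary values.} We work in the convolution algebra of distributions supported in $[0,\infty)$, and write convolution as a product. Let $\sX=\delta_\omega$, and let $\sD$ be the derivative of $(\pi v)^{-1/2}\mathbf 1_{v>0}$, so that $\sD^2=\delta_0'$. Set
\[
T=R\,\mathbf 1_{v>0}+\sum_nd_n\Big(\frac d{dv}\frac{\mathbf 1_{0<v<n\omega}}{\sqrt{n\omega-v}}-\frac{\delta_0}{\sqrt{n\omega}}\Big),\qquad J=i\sqrt\pi\,\sD\sum_nd_n\sX^n .
\]
The Laplace transform of $T$ is $\mathcal L$. A smooth cutoff splits $T$ into an integrable function and a distribution supported in $[\omega/2,\infty)$. The exponential series of the first part converges in total variation, and that of the second part is locally finite. So $U=e^T$ and $U_\pm=e^{\pm J}U$ are well defined.

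Write $F_\alpha(v)=e^{i\alpha}F(ve^{i\alpha})\mathbf 1_{v>0}$. On a given bounded interval this is defined for small $\alpha\neq0$, and $\delta_0+\widehat\varphi_\alpha=\exp\widehat L_\alpha$. As $\alpha\to0^\pm$, the function $(n\omega-ve^{i\alpha})^{-1/2}$ converges in $L^1_{\rm loc}$, to $(n\omega-v)^{-1/2}$ for $v<n\omega$ and to $\pm i(v-n\omega)^{-1/2}$ for $v>n\omega$. Hence $\widehat L_\alpha\to T\pm J$ as distributions, and uniformly on $[0,\frac23\omega]$. The same splitting and the continuity of convolution give $\delta_0+\widehat\varphi_\alpha\to U_\pm$. On $(0,\infty)$ we have $\sD^j(\delta_0+\widehat\varphi_\alpha)=e^{ij\alpha/2}(\psi_j)_\alpha$. By (a), on $(0,\infty)$,
\begin{equation}\label{eq:bv}
\sD^jU_\pm\text{ is the boundary value of }\psi_j\text{ from }\pm\Im\xi>0 .
\end{equation}

\emph{Step 3: continuation along $\mathcal C_\varepsilon$.} Let $E=e^{-2J}\in\C[\sD][[\sX]]$. For $W=\sum_lW_l\sX^l$ in this ring, with $W_l=\sum_jw_{lj}\sD^j$, we have $WU_-=(WE)U_+$. By \eqref{eq:bv}, on $I_k=(k\omega,(k+1)\omega)$ this distribution is the boundary value from below of
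\begin{equation}\label{eq:Fk}
\sum_{l\leq k}\sum_jw_{lj}\,\psi_j(\xi-l\omega).
\end{equation}
It is also the boundary value from above of the same expression built from $WE$. By (b), the two expressions define one holomorphic function $F_k^W$ on $I_k+i(-h,h)$.

If $W_0=1$, then $F_0^W=\widehat\varphi$. If $k\geq1$ and $W_k=0$, then \eqref{eq:Fk} is the same function for $k-1$ and for $k$. In that case $F_k^W$ continues $F_{k-1}^W$ below $k\omega$, and $WU_-$ is its boundary value from below in a neighbourhood of $k\omega$. If $(WE)_k=0$, the same holds above $k\omega$.

Given $\varepsilon\in\{+,-\}^k$, define $W^\varepsilon$ modulo $\sX^{k+1}$ by
\begin{equation}\label{eq:W}
W_0^\varepsilon=1,\qquad W_l^\varepsilon=-\mathbf 1_{\varepsilon_l=+}\sum_{j<l}W_j^\varepsilon E_{l-j}.
\end{equation}
Then $W_l^\varepsilon=0$ if $\varepsilon_l=-$, and $(W^\varepsilon E)_l=0$ if $\varepsilon_l=+$. So $\widehat\varphi$ continues along $\mathcal C_\varepsilon$, and $W^\varepsilon U_-$ is its boundary value from the side on which the path passes. Near $0$ this distribution is $\delta_0+\widehat\varphi\,\mathbf 1_{v>0}$. Boundary values commute with taking primitives and with multiplication by $e^{-N\xi}$. Thus, with $\xi_k=(k+\frac12)\omega$,
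\begin{equation}\label{eq:pairing}
1+\int_{\mathcal C_\varepsilon}e^{-N\xi}\widehat\varphi(\xi)\,d\xi=\big\langle W^\varepsilon U_-,\ e^{-Nv}\mathbf 1_{v<\xi_k}\big\rangle .
\end{equation}
The pairing makes sense because the distribution is analytic near $\xi_k$.

\emph{Step 4: averaging.} Let the signs be independent and equal to $+$ with probability $u$. Since $W_j^\varepsilon$ depends only on $\varepsilon_1,\ldots,\varepsilon_j$, \eqref{eq:W} shows that the mean $\overline W$ satisfies $\overline W=1+u(1-E)\overline W$. So $\overline W=\sum_lu^l(1-E)^l$. The $l$-th moment of the arcsine law is $\binom{2l}l4^{-l}$, whence
\[
\sum_\varepsilon\mathsf w(\varepsilon)W^\varepsilon=\sum_l\binom{2l}l\Big(\frac{1-E}4\Big)^l=E^{-1/2}=e^J\pmod{\sX^{k+1}}.
\]
As $e^JU_-=U$, the weighted average of \eqref{eq:pairing} is $\langle U,e^{-Nv}\mathbf 1_{v<\xi_k}\rangle$.

\emph{Step 5: a bound on the real axis.} For $W=e^J$, and for $WE=e^{-J}$, the coefficients satisfy $\sum_l|w_{lj}|\leq(\sqrt\pi M)^j/j!$. Summing \eqref{eq:psi} over $j$ gives, uniformly in $k$,
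\[
|F_k^W(\xi)|\leq\exp\big(\eta k\omega+C/|\Im\xi|\big).
\]
Consider a closed square in $I_k+i(-h,h)$ with vertices $v\pm r$, $v\pm ir$, where $v$ is real. The function
\[
P(\xi)=\frac{2C}{v+r-\xi}+\frac{2C}{\xi-v+r}
\]
has nonnegative real part in the square, and $\Re P\geq C/|\Im\xi|$ on its sides. The maximum principle, applied to the bounded function $F_k^We^{-P}$, gives $|F_k^W|\leq e^{\eta k\omega+\Re P}$ in the square. Taking $r=h/2$ we obtain
\begin{equation}\label{eq:real}
|U(v)|\leq Ce^{\eta k\omega}\qquad\text{for }|v-\xi_k|\leq h/4 .
\end{equation}

\emph{Step 6: the limit.} Choose a function $\chi$ of Gevrey class $3/2$, equal to $0$ on $(-\infty,-h/4]$ and to $1$ on $[h/4,\infty)$. By \eqref{eq:real}, replacing $\mathbf 1_{v<\xi_k}$ by $1-\chi(v-\xi_k)$ changes the pairing by $O(e^{-(N-\eta)k\omega})$. The Schwartz function $\chi_1(v)=e^{-(N-\eta)v}\chi(v)$ has Fourier transform $O(e^{-c|\tau|^{2/3}})$, because $\chi_1'+(N-\eta)\chi_1$ is Gevrey with compact support.

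The tempered distribution $e^{-\eta v}T^m$ has Fourier transform $\mathcal L(\eta+i\tau)^m$. We have $|\mathcal L(\eta+i\tau)|\leq C(1+|\tau|)^{1/2}$: in the $n$-th integral defining $\mathcal L(w)$, bound the part where $n\omega-v<1/|w|$ directly and integrate the rest by parts. Parseval's formula gives
\[
\Big|\big\langle T^m,e^{-Nv}(1-\chi(v-\xi_k))\big\rangle-\mathcal L(N)^m\Big|\leq Ce^{-(N-\eta)\xi_k}\int_\R|\mathcal L(\eta+i\tau)|^me^{-c|\tau|^{2/3}}d\tau .
\]
Divide by $m!$ and sum over $m$. The resulting integral converges since $\frac12<\frac23$. Altogether,
\[
1+\sum_{\varepsilon\in\{+,-\}^k}\mathsf w(\varepsilon)\int_{\mathcal C_\varepsilon}e^{-N\xi}\widehat\varphi(\xi)\,d\xi=e^{\mathcal L(N)}+O\big(e^{-(N-\eta)k\omega}\big).
\]

This proves the first assertion, with an error that is uniform in $L$. For fixed $\varepsilon$, the continuation of Step 3 is defined on a neighbourhood of $\mathcal C_\varepsilon$ that does not depend on $L$. It is locally bounded there uniformly in $L$, by \eqref{eq:psi} and the argument of Step 5. Its values are limits of linear combinations of Taylor coefficients at $0$, so they are measurable in the parameter. We may therefore integrate against $\mu$, which proves the second assertion.
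\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $|z|=1$. By \eqref{eq:onepart} and \eqref{eq:rec}, the coefficient of $N^{-k}$ in $\widetilde\Sigma_\pm[e_n]$ is $g_k\sum_m\cos(2\pi mb)\,s_{n,m}^{-1}(\pm\omega_{n,m})^{-k}$. Since $\sum_kg_k\zeta^k/k!=(1-\zeta)^{-1/2}$, the Borel transform of $\widetilde\Lambda$ is
\begin{equation}\label{eq:borel}
\widehat\Lambda(\xi)=\sum_{\pm,n,m}\alpha^\pm_{n,m}\frac d{d\xi}\Big(1\mp\frac\xi{\omega_{n,m}}\Big)^{-1/2},\qquad\alpha^\pm_{n,m}=\nu\,\frac{(-1)^{n-1}z^{\mp n}\cos(2\pi mb)}{n\,s_{n,m}}.
\end{equation}
The case $p=1$ of \eqref{eq:onepart} gives, for integer $N$,
\begin{equation}\label{eq:Lambda}
\Lambda_N=\sum_{\pm,n,m}\alpha^\pm_{n,m}\big(\cE_0(\pm N\omega_{n,m})-1\big).
\end{equation}

The general term of \eqref{eq:borel} is $O_t(n^{-3/2}|\omega_{n,m}\mp\xi|^{-3/2})$. On $\Omega$ we have $|\omega_{n,m}\mp\xi|\geq\pi|m|-1$ for $m\neq0$, and $|\omega_{n,0}+\xi|\geq\omega/2$. So $\widetilde\Lambda$ has the form \eqref{eq:class}, uniformly in $(b,z)$, with $d_n=\alpha^+_{n,0}\sqrt{n\omega}=O_t(n^{-3/2})$.

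Next, for $\zeta\notin[0,\infty)$,
\[
\cE_0(N\zeta)=N\int_0^\infty e^{-Nv}(1-v/\zeta)^{-1/2}dv=1+\int_0^\infty e^{-Nv}\frac d{dv}(1-v/\zeta)^{-1/2}dv .
\]
For $\zeta<0$ this follows from $\E[e^{-\sigma\gamma_0}]=(1+\sigma)^{-1/2}$, and it extends analytically. For $\zeta>0$, the mean of the two limits of the first equality gives $\cE_0(N\zeta)=N\int_0^\zeta e^{-Nv}(1-v/\zeta)^{-1/2}dv$. Comparing \eqref{eq:borel} and \eqref{eq:Lambda} term by term, we find $\mathcal L(N)=\Lambda_N$.

By \eqref{eq:formal} and Proposition~\ref{prop:median}, the series $\sum_ka_k(t)N^{-k}$ is median summable at every $N>0$, and for integer $N$,
\begin{equation}\label{eq:S}
S(N,t)=\int e^{\Lambda_N}d\mu .
\end{equation}
In types $A'$, $A$ and $B$ we have $\mathsf c=1$, so \eqref{eq:integral} gives $Z_N(t)=S(N,t)$.

In types $C$ and $D$, put $Q=e^{-t/2N}$ and $v=ze^x$. The products in the proof of Proposition~\ref{prop:integral} read
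\[
\Theta e^{\Lambda_N}=(1+v^{-1})^{1/2}\prod_{\ell=1}^{\rho_1}(1+v^{-1}Q^{-\ell^2})\prod_{\ell>\rho_1}(1+vQ^{\ell^2})=v^{-\rho_1}Q^{-(1^2+\dots+\rho_1^2)}\,\Pi(v),
\]
where $\Pi(v)=(1+v^{-1})^{1/2}\prod_{\ell\geq1}(1+vQ^{\ell^2})$ is holomorphic in $|v|>1$ and depends only on $Q$. Taking Laurent coefficients on the circle $|v|=e^x$, we get
\[
S(N,t)=Q^{-(1^2+\dots+\rho_1^2)}[v^{\rho_1}]\Pi,\qquad Z_N(t)=Q^{-(1^2+\dots+\rho_1^2)}\sum_{k\geq0}\mathsf c_k\,[v^{\rho_1+k}]\Pi ,
\]
and the series converges absolutely. Replacing $(N,t)$ by $(N+2k,\frac{N+2k}Nt)$ preserves $Q$ and adds $k$ to $\rho_1$. This proves \eqref{eq:CD}. Finally $\Lambda_N=O_t(1/N)$ by Lemma~\ref{lem:exponent}, so \eqref{eq:integral}, \eqref{eq:S} and \eqref{eq:moments} give $Z_N-S=\mathsf c_1\kappa_+e^{-x}(1+O_t(1/N))$.\qed

\section{Applications: double scaling and gauge/string duality}\label{sec:appl}

We give one application of each of Theorems~\ref{thm:uniform} and~\ref{thm:exact}. For a partition $\alpha$, let $|\alpha|$ be its size, $\ell(\alpha)$ its length and $K(\alpha)=\sum_{(i,j)\in\alpha}(j-i)$ its total content.

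\subsection{Double scaling}

Theorem~\ref{thm:uniform} shows that $\log Z_N(t)$ has an expansion in the single small parameter $1/(tN)$. A related double scaling limit of the chiral series was studied in the physics literature \cite{GSS}. For the trace itself, the first correction becomes visible well before $t$ reaches $1/N$.

\begin{corollary}\label{cor:double}
If $t\to0$ and $t^3N^2\to\sigma\in(0,\infty]$, then
\[
\frac{Z_N(t)}{a_0(t)}\longrightarrow\exp\Big(\frac{64\,\nu\,\pi^4}{45\,\sigma}\Big).
\]
\end{corollary}

\begin{proof}
Let $\alpha$ be a random partition with law $\phi\,q^{|\alpha|}$, and $n$ a random integer with law $q^{n^2}/\theta$. The formulas for $a_1$ and $a_2$ in \cite[Theorem 3.1]{LM} give $f_1=0$ in types $A',A$, and $|f_1|=\frac t2\E|\alpha|$ otherwise. They also give
\[
f_2=\frac{\nu t^2}2\,\E[K(\alpha)^2]+\epsilon_t\Var|\alpha|,
\]
where $\epsilon_t$ is $t^2\E[n^2]$ in type $A'$, $t$ in type $A$, and $t^2/8$ otherwise. As $t\to0$ we have $\E|\alpha|=O(t^{-2})$, $\Var|\alpha|=O(t^{-3})$ and $\epsilon_t=O(t)$. In terms of Eisenstein series, it is known \cite{Dou,Dij} that
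\[
\tfrac12\E[K(\alpha)^2]=\frac{5E_2^3-3E_2E_4-2E_6}{51840}.
\]
By modularity, $E_2=-y+24/t$, $E_4=y^2$ and $E_6=-y^3$ with $y=16\pi^2/t^2$, up to exponentially small terms. Hence $f_2\sim64\nu\pi^4/(45t^3)$. Theorem~\ref{thm:uniform} with $p=3$ gives
\[
\log\frac{Z_N(t)}{a_0(t)}=\frac{f_2}{N^2}+O\Big(\frac1{tN}+\frac1{t^4N^3}\Big).
\]
The assumptions imply $tN\to\infty$, so the error tends to $0$.
\end{proof}

\subsection{Yang--Mills/Hurwitz duality at finite $N$}

The weighted number of coverings of a torus of degree $n$ with $k$ simple branch points is $H_1(n,k)=\sum_{|\alpha|=n}K(\alpha)^k$ \cite{Dij}. It vanishes for odd $k$. The chiral series of Gross and Taylor is
\[
\mathcal H=\sum_{k\geq0}\frac{t^{k}}{k!\,N^{k}}\sum_{n\geq0}H_1(n,k)\,q^n .
\]

\begin{corollary}\label{cor:Hurwitz}
For every $t>0$, the series $\mathcal H$ is median summable with step $t/8$ at every $N>0$. If $N$ is an even integer, its median sum is
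\[
\sum_{\ell(\alpha)\leq N/2}q^{|\alpha|}e^{-tK(\alpha)/N}.
\]
\end{corollary}

\begin{proof}
In Frobenius coordinates, a partition is a pair of finite subsets $\{y_i\}$, $\{y_i'\}$ of $\frac12+\N$ of equal size, with $|\alpha|=\sum(y_i+y_i')$ and $2K(\alpha)=\sum(y_i^2-y_i'^2)$. The condition $\ell(\alpha)\leq N/2$ means that all $y_i'<N/2$. Take $\nu=1$ and $b=\frac12$ in the definition of $\Lambda_N$. Then $\mathcal H=[z^0]\Theta_{1/2}e^{\widetilde\Lambda}$, and the sum in the statement is $[z^0]\Theta_{1/2}e^{\Lambda_N}$. The proof of \eqref{eq:S} applies to the measure $\Theta_{1/2}(z)\frac{dz}{2\pi iz}$ and gives the result.
\end{proof}

Up to an elementary prefactor, the sum over $\ell(\alpha)\leq N/2$ is the completion of the chiral series proposed in \cite[\S2.2]{OS}. That completion is therefore the median sum. More generally, with $\nu=1$ and $b=\frac12$, the chiral series of charge $j$, namely $[z^j]\Theta_{1/2}e^{\widetilde\Lambda}$, has median sum $S_j=[z^j]\Theta_{1/2}e^{\Lambda_N}$ at every integer $N\geq1$. Proposition~\ref{prop:integral} then gives, for $\U(N)$,
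\[
Z_N(t)=\sum_{j\in\Z}S_j\,S_{-j}.
\]
This is the chiral factorization of \cite{GT,Vaf}, valid at every $N$ once each factor is read as a median sum.

\appendix

\section{Estimates on terminants}

\begin{lemma}\label{lem:terminant}
For $p\geq1$ and $w\neq0$ we have $|\cE_p(w)|\leq C\sqrt p$, and $0<\cE_p(w)<1$ if $w<0$. As $p\to\infty$:
\begin{enumerate}
\item if $x=p+O(1)$, then $\cE_p(x)=x-p+\frac16+o(1)$ and $\cE_p(-x)\to\frac12$;
\item if $x=p+\sqrt p+O(1)$, then $\cE_p(x)\sim\sqrt p\int_0^\infty e^{-v^2/2}\sin v\,dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=p+\frac32$. By \eqref{eq:rec}, $\cE_p(w)=1+(m-1)\E[(w-\gamma_{p+1})^{-1}]$. For $\Im w>0$ this gives
\[
\cE_p(w)=1-i(m-1)\int_0^\infty e^{iw\tau}(1+i\tau)^{-m}d\tau .
\]
For real $w$ one takes the real part, and for $\Im w<0$ one uses conjugation. The bound follows from $\int_0^\infty(1+\tau^2)^{-m/2}d\tau\leq Cm^{-1/2}$. The claims for negative arguments follow from $\cE_p(-x)=\E[x/(x+\gamma_p)]$ and the law of large numbers. For $x>0$, the substitution $\tau=v/\sqrt m$ gives
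\[
\cE_p(x)=1+\frac{m-1}{\sqrt m}\int_0^\infty\Big(1+\frac{v^2}m\Big)^{-m/2}\sin\Big(\frac{xv}{\sqrt m}-m\arctan\frac v{\sqrt m}\Big)dv .
\]
We use dominated convergence, with $(1+v^2/m)^{-m/2}\leq(1+v^2/6)^{-3}$ for $m\geq6$ and $0\leq\tau-\arctan\tau\leq\tau^3/3$. In the second case the argument of the sine tends to $v$. In the first case, $\sqrt m$ times the sine is $(x-m)v+v^3/3+o(1)$, so $\cE_p(x)=1+(x-m)+\frac23+o(1)$.
\end{proof}

\section{Composition of factorially divergent expansions}

The following lemma is a version with remainders of an argument of Bender \cite{Ben}: in an analytic function of a factorially divergent series, the linear term dominates.

\begin{lemma}\label{lem:composition}
Let $\Phi$ be holomorphic and bounded by $M$ on the ball of radius $\delta$ of a complex Banach space. Let $\Lambda$ be a function from an unbounded set of positive numbers $x$ to this space, with a formal series $\widetilde\Lambda=\sum_{k\geq1}\lambda_kx^{-k}$ such that $\|\Rem_p\Lambda\|\leq M_1\,p!\,x^{-p}$ for all $x$ and all $p\geq1$. Give $\Phi(\Lambda)$ the formal series $\Phi(\widetilde\Lambda)$. There are $x_0$ and $C$, depending only on $M_1/\delta$, such that for $x\geq x_0$ and $p\geq1$,
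\[
\big|\Rem_p\Phi(\Lambda)-\Phi'(0)\,\Rem_p\Lambda\big|\leq CM\,\frac{p!}{x^p}\Big(\frac1p+\frac1x\Big),\qquad|\Rem_p\Phi(\Lambda)|\leq CM\,\frac{p!}{x^p}.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $\|\Lambda\|\leq M_1/x$ and, letting $x\to\infty$, $\|\lambda_k\|\leq M_1k!$. By Cauchy's estimate and polarization, $\Phi(F)=\sum_m\Phi_m(F,\ldots,F)$ with $m$-linear forms of norm at most $M(e/\delta)^m$. Expanding the arguments one after the other, we get
\[
\Rem_p\Phi_m(\Lambda,\ldots,\Lambda)=\sum_{j=0}^{m-1}\ \sum_{\substack{k_1+\dots+k_{j+1}=p\\k_i\geq1}}\frac{\Phi_m(\lambda_{k_1},\ldots,\lambda_{k_j},\Rem_{k_{j+1}}\Lambda,\Lambda,\ldots,\Lambda)}{x^{k_1+\dots+k_j}}.
\]
From $\sum_{k=1}^{n-1}k!\,(n-k)!\leq4(n-1)!$ and induction on $j$, the sum of $k_1!\cdots k_{j+1}!$ over the same indices is at most $4^j(p-j)!$. Put $\beta=eM_1/\delta$ and $l=m-1-j$. The terms with $m\geq2$ contribute at most
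\[
M\beta\,x^{-p}\sum_{\substack{0\leq j<p,\ l\geq0\\(j,l)\neq(0,0)}}(4\beta)^j\,(p-j)!\,(\beta/x)^l .
\]
Take $x_0=\max(1,2\beta)$. For $x\geq x_0$, the terms of the sum with $j=0$ add up to at most $2\beta\,p!/x$. For $j\geq1$ we have $(p-j)!\leq(p-1)!/(j-1)!$, so the other terms add up to at most $8\beta e^{4\beta}(p-1)!$. This proves the first bound. The second follows from $\|\Phi'(0)\|\leq M/\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} E.~A. Bender. An asymptotic expansion for the coefficients of some formal power series. \emph{J. London Math. Soc. (2)} 9 (1975), 451--458.

\bibitem{CGW} J.~Chen, J.~Gu and X.~Wang. Resurgent structure of 2d Yang--Mills theory on a torus. arXiv:2507.19943.

\bibitem{Dij} R.~Dijkgraaf. Mirror symmetry and elliptic curves. In \emph{The moduli space of curves}, Progr. Math. 129, Birkh\"auser, 1995, 149--163.

\bibitem{Din} R.~B. Dingle. \emph{Asymptotic expansions: their derivation and interpretation}. Academic Press, 1973.

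\bibitem{Dou} M.~R. Douglas. Conformal field theory techniques in large $N$ Yang--Mills theory. In \emph{Quantum field theory and string theory (Carg\`ese, 1993)}, Plenum, 1995, 119--135.

\bibitem{EM} J.~\'Ecalle and F.~Menous. Well-behaved convolution averages and the non-accumulation theorem for limit-cycles. In \emph{The Stokes phenomenon and Hilbert's 16th problem}, World Scientific, 1996.

\bibitem{GSS} L.~Griguolo, D.~Seminara and R.~J. Szabo. Two-dimensional Yang--Mills theory and moduli spaces of holomorphic differentials. arXiv:hep-th/0408055.

\bibitem{GT} D.~J. Gross and W.~Taylor. Two-dimensional QCD is a string theory. \emph{Nuclear Phys. B} 400 (1993), 181--208.

\bibitem{Hor} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Second edition, Springer, 1990.

\bibitem{Lem} T.~Lemoine. Elliptic $b$-Hurwitz theory and Jack heat trace. arXiv:2609.12256.

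\bibitem{LM0} T.~Lemoine and M.~Ma\"ida. Gaussian measure on the dual of $\U(N)$, random partitions and topological expansion of the partition function. \emph{Ann. Probab.} 53 (2025), 1738--1763.

\bibitem{LM} T.~Lemoine and M.~Ma\"ida. The central heat trace on large compact classical groups. arXiv:2511.08288.

\bibitem{MP} J.~A. Minahan and A.~P. Polychronakos. Equivalence of two-dimensional QCD and the $c=1$ matrix model. \emph{Phys. Lett. B} 312 (1993), 155--165.

\bibitem{Mor} L.~J. Mordell. The definite integral $\int_{-\infty}^\infty\frac{e^{ax^2+bx}}{e^{cx}+d}\,dx$ and the analytic theory of numbers. \emph{Acta Math.} 61 (1933), 323--360.

\bibitem{OS} K.~Okuyama and K.~Sakai. Resurgence analysis of 2d Yang--Mills theory on a torus. arXiv:1806.00189.

\bibitem{Vaf} C.~Vafa. Two dimensional Yang--Mills, black holes and topological strings. arXiv:hep-th/0406058.

\end{thebibliography}

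\end{document}
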